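\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ot}{\mathcal O_2}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Cal}{\mathcal Q}
\newcommand{\e}{\epsilon}
\newcommand{\Dn}{\Delta_{\operatorname{nuc}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cb}{\operatorname{cb}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\wex}{\operatorname{wex}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the local form of Kirchberg's Embedding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

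\begin{document}

\begin{abstract}
Goldbring and Sinclair proved that all separable C$^*$-algebras embed into an ultrapower of $\Ot$ if and only if all of them have good nuclear witnesses. They asked whether this equivalence holds for each algebra separately. We show that it does. The proof is quantitative: if a tuple of contractions $a_i$, together with the products $a_i^*a_i$ and $a_ia_i^*$, factors through a matrix algebra up to an error $\e$, then a tuple in $\Ot$ reproduces the norms of its polynomials up to $O(\e)$. In a simple $\Ot$-stable algebra, such a tuple even lies within $8\sqrt\e$ of a copy of $\Ot$. Both rates are optimal. We also characterize embeddability by the growth of exactness constants and by completely positive maps on matrix algebras.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

By the theorem of Kirchberg and Phillips \cite{KP}, the separable C$^*$-algebras that embed into the Cuntz algebra $\Ot$ are precisely the exact ones. Many more embed into the norm ultrapower $\Ot^\omega$, and Kirchberg's Embedding Problem (KEP) asked whether they all do. A recent preprint of OpenAI \cite{OAI} gives a counterexample, the full C$^*$-algebra of $\mathbb Z[1/2]^3\rtimes(\mathrm{SL}_3(\mathbb Z)\times\mathbb Z)$. It remains to describe the algebras that do embed.

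Goldbring and Sinclair \cite{GS} proposed a description. An algebra has \emph{good nuclear witnesses} if each of its finite tuples can be modelled, as far as finitely many norms of polynomials are concerned, by operators which almost factor through a matrix algebra. The algebra generated by these operators is not required to be exact. The main theorem of their paper \cite[Theorem 3.7]{GS} says that KEP has a positive answer if and only if every separable algebra has good nuclear witnesses; for a related equivalence see \cite[Theorem 6.6]{GS2}. The proof is by model-theoretic forcing. At each stage it needs new witnesses for the auxiliary operators introduced at the previous stage, so it does not apply when only one algebra is known to have witnesses. Whether that algebra must embed into $\Ot^\omega$ is asked in \cite[Question 3.8]{GS}. After \cite{OAI} both sides of the global equivalence are false, and its interest passes to this local question. Our purpose is to answer the question affirmatively, with estimates of optimal order.

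The second section contains the basic construction. For a tuple $a$ of contractions in $B$, let $\delta^B(a)$ be the infimal error with which the elements $a_i$, $a_i^*a_i$, $a_ia_i^*$ can be factored through a matrix algebra by unital completely positive maps. We show that, whenever $\e>\delta^B(a)$, a single tuple $b$ in $\Ot$ satisfies
\[
\bigl|\,\|q(a)\|-\|q(b)\|\,\bigr|\le 3\e\sum_w |w|^2\|c_w\|
\]
for every $*$-polynomial $q=\sum_w c_w\otimes w$ with matrix coefficients (Theorem \ref{linear}). Here $|w|$ is the length of the word $w$.

The third section begins with the main result: a separable C$^*$-algebra embeds into $\Ot^\omega$ if and only if it has good nuclear witnesses (Theorem \ref{local}). We then weaken the hypothesis in two ways. The exactness constants of the witnesses need not tend to $1$; it is enough that they grow subexponentially in the length of words (Theorem \ref{growth}). One can also replace the witnesses by matrices: an algebra embeds exactly when it has a completely positive matrix model whose multiplication is corrected by completely positive maps on the matrices (Theorem \ref{matricial}).

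The fourth and fifth sections concern perturbation in norm and optimality. If $B$ is simple and $\Ot$-stable, for instance separable and existentially closed, then $a$ lies at distance at most $8\,\delta^B(a)^{1/2}$ from the copies of $\Ot$ inside $B$. The same holds in $\B(H)$ for tuples of infinite multiplicity (Theorem \ref{perturb}). The constant is independent of the length of the tuple. Proposition \ref{optimal} shows that neither this square root nor the linear rate above can be improved, and that the products $a_i^*a_i$, $a_ia_i^*$ cannot be dropped. Only the fifth section uses \cite{OAI}.

Several of our tools are borrowed. The projection in our construction comes from the scaling elements of Blackadar and Cuntz \cite{BC}, which we combine with Arveson's quasicentral approximate units \cite{Arv}. The passage from completely positive maps to unitary conjugacy in Section 4 follows \cite[Section 1]{KP}. Square-root estimates of this kind also appear in \cite{HR} and \cite{GPSS}.

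Throughout, $\omega$ is a nonprincipal ultrafilter on $\mathbb N$, tuples are finite, and $\otimes$ is the minimal tensor product. Algebras, subalgebras and embeddings are unital, apart from corners and ideals built from the compact operators $\K(H)$. In particular $C^*(a)$ contains the unit. We use the abbreviations u.c.p.\ and c.p.c., and refer to \cite{BO} for the standard theory of completely positive and completely bounded maps.

\section{Approximately nuclear tuples}

\subsection{General remarks}

Let $a$ and $b^{(n)}$, $n\ge1$, be tuples of the same length, possibly in different C$^*$-algebras. We write $b^{(n)}\to a$, and call $a$ a \emph{limit} of the $b^{(n)}$, if $\|q(b^{(n)})\|\to\|q(a)\|$ for every $*$-polynomial $q$ with complex coefficients. In the language of \cite{GS}, every condition satisfied by $a$ is eventually satisfied by $b^{(n)}$. It suffices to test countably many polynomials, so diagonal arguments are available.

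\begin{fact}\label{basic}
\leavevmode
\begin{enumerate}
\item If $H$ is separable and $Q\in\K(H)\otimes\Ot$ is a nonzero projection, then $Q(\K(H)\otimes\Ot)Q\cong\Ot$. Consequently $M_k\otimes\Ot\cong\Ot$, and every nonzero corner of $\Ot^\omega$ is isomorphic to $\Ot^\omega$.
\item A separable algebra $A$ embeds into $\Ot^\omega$ if and only if every tuple in $A$ is a limit of tuples in $\Ot$. If $A=C^*(a)$, it suffices that $a$ be such a limit.
\end{enumerate}
\end{fact}

The first statement holds because all nonzero projections in $\K(H)\otimes\Ot$ are equivalent \cite{Cuntz}. The second follows by choosing representing sequences.

As in \cite{GS}, for a tuple $a$ in $B$ we put
\[
\Dn^B(a)=\inf_{\alpha,\beta}\max_i\|\beta\alpha(a_i)-a_i\|,
\]
where $\alpha:B\to F$ and $\beta:F\to B$ are c.p.c.\ and $F$ is a finite-dimensional C$^*$-algebra. The following variant is better suited to estimates.

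\begin{df}
For a tuple $a$, let $\hat a$ be the tuple consisting of $1$ and all $a_i$, $a_i^*a_i$, $a_ia_i^*$. If $a$ consists of contractions in $B$, set
\[
\delta^B(a)=\inf_{\alpha,\beta}\max_{x\in\hat a}\|\beta\alpha(x)-x\|,
\]
where $k\geq 1$ is arbitrary and $\alpha:B\to M_k$, $\beta:M_k\to B$ are u.c.p.
\end{df}

By Arveson's extension theorem, neither quantity increases when $B$ is enlarged. For the maximum norm on tuples, $\Dn^B$ is $2$-Lipschitz and $\delta^B$ is $4$-Lipschitz.

\begin{lemma}\label{unital}
For a tuple $a$ of contractions, $\delta^B(a)\le2\Dn^B(\hat a)$. For a tuple $u$ of unitaries, $\delta^B(u)\le4\Dn^B(u)$.
\end{lemma}

\begin{proof}
Let $\alpha:B\to F$ and $\beta:F\to B$ be c.p.c., and let $\Phi=\beta\alpha$. Using a conditional expectation from a matrix algebra onto $F$, we may assume that $F=M_k$. Put $c=\alpha(1)$ and write $\alpha=c^{1/2}\alpha'(\cdot)c^{1/2}$ with $\alpha'$ u.c.p. With $\tr$ the normalized trace, the map
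\[
\beta'(y)=\beta(c^{1/2}yc^{1/2})+\tr(y)(1-\beta(c))
\]
is u.c.p., and $\|\beta'\alpha'-\Phi\|\le\|1-\Phi(1)\|$. This proves the first inequality. For a unitary $u_i$ we have $1\ge\Phi(1)\ge\Phi(u_i)^*\Phi(u_i)$, so $\|1-\Phi(1)\|\le2\|\Phi(u_i)-u_i\|$. Thus $\Dn^B(\hat u)\le2\Dn^B(u)$.
\end{proof}

A \emph{letter} is a variable or its adjoint, and a \emph{word} is a product of letters. In the next lemma it matters that the error is quadratic in $\kappa$.

\begin{lemma}\label{words}
Let $\theta:A\to B$ be u.c.p., and let $a$, $b$ be tuples of contractions in $A$, $B$. Suppose that for each letter $\ell$, the elements $x=\ell(a)$ and $y=\ell(b)$ satisfy
\[
\|\theta(x)-y\|\le\eta,\qquad
\|\theta(x^*x)-\theta(x)^*y-y^*\theta(x)+y^*y\|\le\kappa^2 .
\]
Then $\|\theta(w(a))-w(b)\|\le|w|\eta+\binom{|w|}2\kappa^2$ for every word $w$.
\end{lemma}

\begin{proof}
Represent $B$ faithfully and take a Stinespring dilation $\theta=V^*\pi(\cdot)V$. Put
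\[
D(w)=\pi(w(a))V-Vw(b),\qquad E(w)=V^*D(w)=\theta(w(a))-w(b).
\]
The hypotheses say that $\|E(\ell)\|\le\eta$ and $\|D(\ell)\|\le\kappa$. From
\[
D(\ell w)=\pi(\ell(a))D(w)+D(\ell)w(b)
\]
we get $\|D(w)\|\le|w|\kappa$. Since $V^*\pi(\ell(a))=D(\ell^*)^*+\ell(b)V^*$, we also get
\[
E(\ell w)=D(\ell^*)^*D(w)+\ell(b)E(w)+E(\ell)w(b).
\]
Hence $\|E(\ell w)\|\le|w|\kappa^2+\|E(w)\|+\eta$, and induction finishes the proof.
\end{proof}

\subsection{Passing to $\Ot$}

We isolate the algebraic step, which is the construction of a projection from a scaling element \cite{BC}.

\begin{lemma}\label{scaling}
Let $g,h$ be positive elements of a C$^*$-algebra with $g^2+h^2=1$, and let $r$ be an isometry with $hr=0$. Then $v=rg+h$ is an isometry, and the projection $Q=1-vv^*$ has the following properties:
\begin{enumerate}
\item $\|Qx(1-Q)\|\le\|[x,v]\|$ for every $x$;
\item $QR=R$ whenever $r^*R=0$ and $hR=0$.
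\end{enumerate}
\end{lemma}

\begin{proof}
The cross terms in $v^*v$ vanish, so $v^*v=g^2+h^2=1$. As $Qv=0$, we have $Qx(1-Q)=Q[x,v]v^*$. Under the hypotheses of (2), $v^*R=0$.
\end{proof}

We can now replace the matrix algebra in an approximate factorization by $\Ot$, in such a way that the first map becomes almost multiplicative.

\begin{prop}\label{key}
Let $a$ be a tuple of contractions in $B$ and let $\e>\delta^B(a)$. There are u.c.p.\ maps $\phi:C^*(a)\to\Ot$ and $\psi:\Ot\to B$ such that, with $\Phi=\psi\phi$, every $x$ of the form $a_i$ or $a_i^*$ satisfies
\begin{align}
\|\Phi(x)-x\|&<\e,\label{k1}\\
\|\Phi(x^*x)-\Phi(x)^*x-x^*\Phi(x)+x^*x\|&<3\e,\label{k2}\\
\|\phi(x^*x)-\phi(x)^*\phi(x)\|&<3\e.\label{k3}
\end{align}
\end{prop}

\begin{proof}
Let $S$ be the set of all $a_i$ and $a_i^*$. Choose u.c.p.\ maps $\alpha:B\to M_k$ and $\beta:M_k\to B$ such that $\Phi=\beta\alpha$ moves every entry of $\hat a$ by less than $\e$. Then \eqref{k1} holds. So does \eqref{k2}, because the element in question equals
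\[
(\Phi(x^*x)-x^*x)-(\Phi(x)-x)^*x-x^*(\Phi(x)-x).
\]
We will factor this same map $\Phi$ through $\Ot$.

Replacing $B$ by the algebra generated by $a$ and $\beta(M_k)$, assume that $B$ is separable. Take the direct sum of a faithful representation and a Stinespring dilation of $\alpha$. This gives $B\subseteq\B(H)$, with $H$ separable, and a projection $P$ of rank $k$ such that $M_k=\B(PH)$ and $\alpha(x)=PxP$. Stinespring's theorem for $\beta$ gives operators $W_j=PW_j\in\B(H)$, $j\ge1$, with
\[
\sum_jW_j^*W_j=1,\qquad \Phi(x)=\sum_jW_j^*xW_j\quad(x\in B),
\]
the sums converging strongly.

Represent $\Ot$ on a Hilbert space $H'$, and choose isometries $s_0,s_1,s_2,\ldots$ in $\Ot$ with orthogonal ranges. The series
\[
t=\sum_{j\ge1}W_j\otimes s_j
\]
converges strongly to an isometry on $H\otimes H'$, and
\[
(P\otimes1)t=t,\qquad(1\otimes s_0^*)t=0,\qquad t^*(x\otimes1)t=\Phi(x)\otimes1.
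\]
Expanding $[x\otimes1,t]^*[x\otimes1,t]$ and using \eqref{k2}, we find that $\|[x\otimes1,t]\|<\sqrt{3\e}$ for $x\in S$.

By \cite{Arv}, there is a quasicentral approximate unit of $\K(H)$ for $B$ consisting of convex combinations of finite-rank projections that dominate $P$. If $e$ is a member of it, put $g=e^{1/2}$ and $h=(1-e)^{1/2}$. Then $g$ and $1-h$ have finite rank, and $hP=0$. By polynomial approximation of the square root, we can choose $e$ so that
\begin{equation}\label{slack}
\|[x\otimes1,t]\|+\|[x,g]\|+\|[x,h]\|<\sqrt{3\e}\qquad(x\in S).
\end{equation}
Since $(h\otimes1)t=0$, Lemma \ref{scaling} applies to
\[
v=t(g\otimes1)+h\otimes1,\qquad Q=1-vv^*.
\]

The series for $t(g\otimes1)$ converges in norm. Indeed, $g$ has finite rank, so
\[
\Bigl\|\sum_{j>n}W_jg\otimes s_j\Bigr\|^2=\Bigl\|g\Bigl(\sum_{j>n}W_j^*W_j\Bigr)g\Bigr\|\longrightarrow0.
\]
It follows that $v-1$, and hence $Q$, belongs to $\K(H)\otimes\Ot$. Lemma \ref{scaling}(2) gives $QR=R$ for $R=P\otimes s_0$. In particular $Q\ne0$, and $D=Q(\K(H)\otimes\Ot)Q$ is isomorphic to $\Ot$.

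Fix a state $\rho$ on $\Ot$ and define u.c.p.\ maps $\phi:B\to D$ and $\psi:D\to B$ by
\[
\phi(x)=Q(x\otimes1)Q,\qquad\psi(y)=\beta\bigl((\id\otimes\rho)(R^*yR)\bigr).
\]
We have $R^*\phi(x)R=PxP\otimes1$, so $\psi\phi=\Phi$. Finally, for $x\in S$, Lemma \ref{scaling}(1) and \eqref{slack} give
\[
\|\phi(xx^*)-\phi(x)\phi(x)^*\|=\|Q(x\otimes1)(1-Q)\|^2\le\|[x\otimes1,v]\|^2<3\e.
\]
As $S$ is closed under adjoints, this is \eqref{k3}.
\end{proof}

For a $*$-polynomial $q=\sum_wc_w\otimes w$ with coefficients in a matrix algebra, put $|q|=\sum_w|w|^2\|c_w\|$.

\begin{thm}\label{linear}
Let $a$ be a tuple of contractions in a C$^*$-algebra $B$, and let $\e>\delta^B(a)$. There is a tuple $b$ of contractions in $\Ot$ such that
\[
\bigl|\,\|q(a)\|-\|q(b)\|\,\bigr|\le3\e|q|
\]
for every $*$-polynomial $q$ with matrix coefficients of any size.
\end{thm}

\begin{proof}
Take $\phi,\psi$ from Proposition \ref{key} and put $b_i=\phi(a_i)$. Apply Lemma \ref{words} first to $\phi$ and the tuples $a,b$, and then to $\Phi$ and the tuples $a,a$. For a word $w$ of length $L$ this yields
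\[
\|\phi(w(a))-w(b)\|\le3\e\tbinom L2,\qquad
\|\Phi(w(a))-w(a)\|\le L\e+3\e\tbinom L2.
\]
Therefore $\|\psi(w(b))-w(a)\|\le L\e+6\e\binom L2\le3L^2\e$. Summing over words,
\[
\|(\id\otimes\phi)(q(a))-q(b)\|\le3\e|q|,\qquad
\|(\id\otimes\psi)(q(b))-q(a)\|\le3\e|q|.
\]
The theorem follows because $\phi$ and $\psi$ are complete contractions.
\end{proof}

\begin{rmk}
By Lemma \ref{words}, $\delta^{\B(H)}(a)=0$ exactly when the inclusion of $C^*(a)$ in $\B(H)$ is nuclear, that is, when $C^*(a)$ is exact. In that case the conclusion follows from the embedding theorem of \cite{KP}. Theorem \ref{linear} extends it to tuples that generate nonexact algebras, and its proof does not use the embedding theorem.
\end{rmk}

\section{Good nuclear witnesses}

\subsection{The local theorem}

We use the sequential form of the definition in \cite[Section 3.2]{GS}.

\begin{df}
A tuple $a$ has \emph{good nuclear witnesses} if there are C$^*$-algebras $B_n$ and tuples $b^{(n)}$ in $B_n$ with $b^{(n)}\to a$ and $\Dn^{B_n}(b^{(n)})\to0$. A C$^*$-algebra has good nuclear witnesses if all of its tuples do.
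\end{df}

One may always take $B_n=\B(\ell^2)$, by passing to a separable subalgebra and representing it faithfully.

\begin{thm}\label{local}
A separable C$^*$-algebra embeds into $\Ot^\omega$ if and only if it has good nuclear witnesses. Moreover, for every tuple $a$ the following are equivalent:
\begin{enumerate}
\item $C^*(a)$ embeds into $\Ot^\omega$;
\item the single tuple $\hat a$ has good nuclear witnesses.
\end{enumerate}
If $a$ consists of unitaries, then $\hat a$ may be replaced by $a$ in (2).
\end{thm}

\begin{proof}
A limit of tuples in $\Ot$ has good nuclear witnesses, since $\Ot$ is nuclear. In view of Fact \ref{basic}(2), it remains to show that (2), or its variant for unitaries, makes $a$ a limit of tuples in $\Ot$.

Assume (2). After rescaling, $\|a_i\|<1$ for all $i$. Let $c^{(n)}\to\hat a$ be witnesses in algebras $B_n$, and let $b^{(n)}$ be the subtuple of $c^{(n)}$ corresponding to $a$. Then $b^{(n)}\to a$, and $b^{(n)}$ consists of contractions for large $n$. The entries of $\hat a$ are polynomials in $a$, so the distance from $c^{(n)}$ to $\widehat{b^{(n)}}$ tends to $0$. Lemma \ref{unital} now gives $\delta^{B_n}(b^{(n)})\to0$. Applying Theorem \ref{linear} to each $b^{(n)}$, with errors tending to $0$, we obtain tuples in $\Ot$ that converge to $a$.

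If $a$ consists of unitaries and $b^{(n)}\to a$ are witnesses for $a$, then polar decomposition moves $b^{(n)}$ by $o(1)$ to a tuple of unitaries. The second inequality of Lemma \ref{unital} applies, and we conclude in the same way.
\end{proof}

Applied to all separable algebras at once, this recovers \cite[Theorem 3.7]{GS}.

\subsection{Connection with exactness constants}

The exactness constant $\ex(F)$ of a finite-dimensional operator space $F$ is the infimum of $\|\theta\|_{\cb}\|\theta^{-1}\|_{\cb}$ over isomorphisms $\theta$ of $F$ onto subspaces of matrix algebras. It is monotone in $F$, is at most $\dim F$, and equals $1$ for subspaces of $\Ot$. Let $\Cal=\B(\ell^2)/\K(\ell^2)$. For a C$^*$-algebra $B$, let $\|\cdot\|_\nu$ be the C$^*$-norm that $B\odot\Cal$ inherits from $(B\otimes\B(\ell^2))/(B\otimes\K(\ell^2))$.

\begin{fact}[Pisier \cite{Pis}]\label{pisier}
If $F\subseteq B$ is finite-dimensional, then $\ex(F)$ is the least $\lambda$ such that $\|z\|_\nu\le\lambda\|z\|_{\min}$ for all $z\in F\odot\Cal$.
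\end{fact}

\begin{df}
Let $E$ be a finite-dimensional subspace of a C$^*$-algebra, with basis $a$. Its \emph{witnessed exactness constant} is
\[
\wex(E)=\inf\Bigl\{\liminf_n\ex(\spn b^{(n)})\ :\ b^{(n)}\to a\Bigr\}.
\]
\end{df}

This is independent of the basis and monotone in $E$. If $b^{(n)}\to a$, then for large $n$ the tuple $b^{(n)}$ is linearly independent and the coordinate functionals on its span are bounded uniformly in $n$. For an operator system $E$, let $E^L$ be the span of the products of $L$ elements of $E$.

\begin{lemma}\label{square}
For every finite-dimensional operator system $E$ in a C$^*$-algebra, $\wex(E)^2\le\wex(E^2)$.
\end{lemma}

\begin{proof}
Let $a$ be a basis of $E^2$ whose first $m$ entries form a basis of $E$. Write $a_i^*a_j=\sum_l\gamma_{ijl}a_l$ for $i,j\le m$. Suppose $b^{(n)}\to a$, so that
\[
\eta_n=\max_{i,j\le m}\Bigl\|b_i^{(n)*}b_j^{(n)}-\sum_l\gamma_{ijl}b_l^{(n)}\Bigr\|\longrightarrow0.
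\]
Let $F_n$ be the span of the first $m$ entries of $b^{(n)}$, and let $M$ bound its coordinate functionals for large $n$.

If $z=\sum_{i\le m}b_i^{(n)}\otimes c_i\in F_n\odot\Cal$ and $\|z\|_{\min}\le1$, then $\|c_i\|\le M$. Hence $z'=\sum_{i,j,l}\gamma_{ijl}b_l^{(n)}\otimes c_i^*c_j$ is within $\eta_n'=m^2M^2\eta_n$ of $z^*z$ in every C$^*$-norm. By Fact \ref{pisier},
\[
\|z\|_\nu^2\le\|z'\|_\nu+\eta_n'\le\ex(\spn b^{(n)})(1+\eta_n')+\eta_n'.
\]
By the same fact, the right-hand side bounds $\ex(F_n)^2$. Now take lower limits.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{factor}
Let $F\subseteq\B(H)$ be a finite-dimensional operator system with $\ex(F)<\lambda$. There are u.c.p.\ maps $\alpha:\B(H)\to M_k$ and $\beta:M_k\to\B(H)$ with $\|\beta\alpha(x)-x\|\le(\lambda-1)\|x\|$ for all $x\in F$.
\end{lemma}

\begin{proof}
Choose an injective complete contraction $\theta:F\to M_n$ with $\|\theta^{-1}\|_{\cb}<\lambda$. By the extension and factorization theorems for completely bounded maps, $\theta=S^*\pi(\cdot)T$ for a unital representation $\pi$ of $\B(H)$ and contractions $S,T$ defined on $\mathbb C^n$. Let $\alpha$ be the compression of $\pi$ to the sum of the ranges of $S$ and $T$. Then $\theta=S^*\alpha(\cdot)T$ on $F$. Thus $\alpha|_F$ is injective, and its inverse is a unital self-adjoint map on $\alpha(F)$ of cb-norm at most $\lambda$. By \cite[Lemma 1.9]{KP}, such a map into $\B(H)$ is within $\lambda-1$ of the restriction of a u.c.p.\ map $\beta$ on $M_k$.
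\end{proof}

\begin{thm}\label{growth}
Let $A$ be a separable C$^*$-algebra.
\begin{enumerate}
\item If $A$ embeds into $\Ot^\omega$, then $\wex(E)=1$ for every finite-dimensional operator system $E\subseteq A$.
\item If it does not, then there are a finite-dimensional operator system $E\subseteq A$ and $\lambda>1$ such that $\wex(E^L)\ge\lambda^L$ for all $L\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take the tuples $b^{(n)}$ in $\Ot$.

For (2), we first prove the converse of (1). Suppose that $\wex(E)=1$, and let $a=(1,a_2,\ldots,a_m)$ be a self-adjoint basis of $E$. A diagonal argument gives tuples $b^{(n)}\to a$ in $\B(\ell^2)$ with $\ex(\spn b^{(n)})\to1$. Replace the first entry by $1$ and the others by their real parts. This changes each entry by $o(1)$. Since the coordinate functionals are uniformly bounded, the resulting map on $\spn b^{(n)}$ is within $o(1)$ of the inclusion in cb-norm. Thus we may assume that each $\spn b^{(n)}$ is an operator system. By Lemma \ref{factor}, linear combinations of the entries of $b^{(n)}$ then provide good nuclear witnesses for every tuple in $E$. If this holds for all $E$, Theorem \ref{local} embeds $A$ into $\Ot^\omega$.

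So if $A$ does not embed, some $E$ has $\lambda:=\wex(E)^{1/2}>1$. For $2^j\le L<2^{j+1}$, Lemma \ref{square} gives $\wex(E^L)\ge\wex(E^{2^j})\ge\lambda^{2^{j+1}}\ge\lambda^L$.
\end{proof}

In particular, witnesses with any fixed bound on their exactness constants suffice for embeddability. More generally, subexponential growth in $L$ suffices, whereas the exponential bound $\wex(E^L)\le(\dim E)^L$ holds in every algebra.

\subsection{A matricial criterion}

Every separable C$^*$-algebra has a complete order embedding into an ultraproduct of matrix algebras \cite[Section 3.2]{GS}. The next theorem says what must be added to obtain an embedding into $\Ot^\omega$. Its formula is modelled on the Choi--Effros product \cite{CE}; for related descriptions of the product of a nuclear algebra, see \cite{Cou,CW}. If every $T_n$ is required to be the identity, condition (2) says that $A$ is MF.

\begin{thm}\label{matricial}
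For a separable C$^*$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ embeds into $\Ot^\omega$;
\item there are an injective u.c.p.\ map $\alpha:A\to\prod_\omega M_{k_n}$ and u.c.p.\ maps $T_n:M_{k_n}\to M_{k_n}$ whose ultraproduct $T$ satisfies
\[
T(\alpha(a)\alpha(b))=\alpha(ab)\qquad(a,b\in A).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $A\subseteq\Ot^\omega$, and let $(a_{j,n})_n$, $j\ge1$, represent a dense sequence in $A$. Choose u.c.p.\ maps $\alpha_n:\Ot\to M_{k_n}$ and $\beta_n:M_{k_n}\to\Ot$ such that $\beta_n\alpha_n$ moves $a_{1,n},\ldots,a_{n,n}$ by less than $1/n$. Their ultraproducts satisfy $\beta\alpha|_A=\id_A$. By the Schwarz inequality,
\[
a^*a\le\beta(\alpha(a)^*\alpha(a))\le\beta\alpha(a^*a)=a^*a\qquad(a\in A).
\]
Polarization gives $\beta(\alpha(a)\alpha(b))=ab$, so (2) holds with $T_n=\alpha_n\beta_n$.

Now assume (2). Write $T_n(y)=\sum_{j\ge1}V_{n,j}^*yV_{n,j}$ as a finite sum with $V_{n,j}\in M_{k_n}$. Let $s_0,s_1,\ldots\in\Ot$ be isometries with orthogonal ranges. We work in
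\[
D=\prod\nolimits_\omega(M_{k_n}\otimes\Ot)\cong\Ot^\omega,
\]
and write $\alpha(a)$ for $\alpha(a)\otimes1$. The elements $\sum_{j\ge1}V_{n,j}\otimes s_j$ define an isometry $t\in D$ with $t^*(1\otimes s_0)=0$ and
\begin{equation}\label{m0}
t^*\alpha(a)\alpha(b)t=\alpha(ab)=t^*\alpha(ab)t.
\end{equation}
We claim that
\begin{equation}\label{m1}
\alpha(a)\alpha(b)t=\alpha(ab)t,\qquad\alpha(a)t^{n+1}=t^n\alpha(a)t\quad(n\ge0).
\end{equation}
For the first identity, represent $D$ faithfully and dilate $\alpha$ as $V^*\pi(\cdot)V$. Equation \eqref{m0} with $a=b^*$ gives $(1-VV^*)\pi(b)Vt=0$; multiply this on the left by $V^*\pi(a)$. For the second, let $X=\alpha(a)t^2-t\alpha(a)t$. By \eqref{m0}, each of the four products in the expansion of $X^*X$ equals $\alpha(a^*a)$, and their signs cancel. So $X=0$, and the identity follows by induction.

Put $R_n=t^nt^{*n}$. By \eqref{m1}, $(1-R_n)\alpha(a)R_{n+1}=0$. Fix $L\ge1$, and let $P_n=R_n-R_{n+1}$ for $0\le n<L$ and $P_L=R_L$. These projections sum to $1$. Using also $a^*$ in place of $a$, we see that $P_i\alpha(a)P_j=0$ when $|i-j|\ge2$. Define
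\[
g=\sum_{n=0}^L\sin\Bigl(\frac{\pi n}{2L}\Bigr)P_n,\qquad
h=\sum_{n=0}^L\cos\Bigl(\frac{\pi n}{2L}\Bigr)P_n.
\]
Consecutive coefficients differ by at most $\pi/2L$, and $\alpha(a)$ is tridiagonal. Hence $[\alpha(a),g]$ and $[\alpha(a),h]$ have norm at most $\pi\|a\|/L$.

As $ht^L=0$, Lemma \ref{scaling} applies to $r=t^{L+1}$, giving $v=rg+h$ and $Q=1-vv^*$. Since $g=tt^*g$, equation \eqref{m1} shows that $\alpha(a)rg=r\alpha(a)g$. Therefore
\[
\|[\alpha(a),v]\|\le2\pi\|a\|/L.
\]
Moreover $vP_0=P_0$, so $QP_0=0$, that is, $Q=tt^*Q$. By \eqref{m1} and Lemma \ref{scaling}(1), the u.c.p.\ map $\phi_L(a)=Q\alpha(a)Q$ into $QDQ$ satisfies
\[
\|\phi_L(ab)-\phi_L(a)\phi_L(b)\|=\|Q\alpha(a)(1-Q)\alpha(b)Q\|\le\frac{4\pi^2}{L^2}\|a\|\|b\|.
\]
The isometry $R=t^L(1\otimes s_0)$ has $r^*R=0$ and $hR=0$, so $QR=R$. Thus $Q\ne0$ and $R^*\phi_L(a)R=\alpha(a)$, whence $\|\phi_L(a)\|\ge\|\alpha(a)\|$.

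Each corner $QDQ$ is isomorphic to $\Ot^\omega$. The maps $\phi_L$ therefore define an embedding of $A$ into $(\Ot^\omega)^\omega$. Every tuple in this iterated ultrapower is a limit of tuples in $\Ot$, so Fact \ref{basic}(2) gives (1).
\end{proof}

\section{Perturbation into $\Ot$}

Theorem \ref{linear} compares tuples in different algebras. We now move a tuple within its own algebra. For a tuple $a$ of contractions in $B$, let
\[
d^B(a)=\inf_b\max_i\|a_i-b_i\|,
\]
where $b$ ranges over the tuples of contractions that lie in some subalgebra of $B$ isomorphic to $\Ot$. Recall that $B$ is \emph{$\Ot$-stable} if $B\cong B\otimes\Ot$.

\begin{thm}\label{perturb}
Let $a$ be a tuple of contractions in $B$. Suppose either that $B$ is simple and $\Ot$-stable, or that $B=\B(H)$ with $H$ separable and $C^*(a)\cap\K(H)=0$. Then
\[
\tfrac14\,\delta^B(a)\le d^B(a)\le8\,\delta^B(a)^{1/2}.
\]
\end{thm}

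Separable existentially closed algebras are simple and $\Ot$-stable \cite[Section 2.1]{GS}, so the theorem applies to them. We need the following results.

\begin{fact}\label{inner}
\leavevmode
\begin{enumerate}
\item \cite[Proposition 1.7]{KP} If $B$ is simple and purely infinite, every nuclear u.c.p.\ map $B\to B$ is a point-norm limit of maps $x\mapsto s^*xs$ with $s\in B$ an isometry.
\item \cite{Ror} A simple $\Ot$-stable algebra is purely infinite. Moreover $\Ot\otimes\Ot\cong\Ot$, and every unital endomorphism of $\Ot$ is approximately inner.
\end{enumerate}
\end{fact}

The next lemma adapts \cite[Lemma 1.12]{KP} to elements that need not be unitary.

\begin{lemma}\label{conjugate}
Let $s,t\in B$ be isometries. There is a unitary $z\in B\otimes\Ot$ such that $\|x\otimes1-z(y\otimes1)z^*\|\le2\sqrt5\,\kappa$ whenever $x,y\in B$ and each of
\[
xs-sy,\qquad x^*s-sy^*,\qquad yt-tx,\qquad y^*t-tx^*
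\]
has norm at most $\kappa$.
\end{lemma}

\begin{proof}
Let $r_1,r_2$ be the generating isometries of $\Ot$, and put
\begin{align*}
p_1&=(1-ss^*)\otimes1+ss^*\otimes r_1,& p_2&=s\otimes r_2,\\
q_1&=t\otimes r_2,& q_2&=(1-tt^*)\otimes1+tt^*\otimes r_1.
\end{align*}
Both pairs satisfy the Cuntz relations, so $z=p_1q_1^*+p_2q_2^*$ is a unitary with $zq_i=p_i$. Write $x,y$ for $x\otimes1,y\otimes1$. The two off-diagonal corners of $x$ with respect to $ss^*$ have norm at most $\kappa$, so $\|[x,ss^*]\|\le\kappa$. Hence $\|xp_1-p_1x\|\le2\kappa$, while $\|xp_2-p_2y\|\le\kappa$. It follows that
\[
\|x-p_1xp_1^*-p_2yp_2^*\|=\|(xp_1-p_1x)p_1^*+(xp_2-p_2y)p_2^*\|\le\sqrt5\,\kappa.
\]
Symmetrically, $\|y-q_1xq_1^*-q_2yq_2^*\|\le\sqrt5\,\kappa$. Conjugate the latter estimate by $z$ and combine the two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perturb}]
The function $\delta^B$ is $4$-Lipschitz and vanishes on tuples in a nuclear subalgebra. This gives the first inequality.

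For the second, suppose first that $B$ is simple and $\Ot$-stable, and regard $\Ot$ as a subalgebra of $B$. Let $\e>\delta^B(a)$, take $\phi,\psi,\Phi$ from Proposition \ref{key}, and put $b_i=\phi(a_i)$. Both $\phi$ and $\psi$ are nuclear u.c.p.\ maps from subalgebras of $B$ into $B$. By Arveson's extension theorem, each is a point-norm limit of restrictions of u.c.p.\ maps $B\to B$ that factor through matrix algebras. By Fact \ref{inner}, there are isometries $s,t\in B$ such that $s^*(\cdot)s$ approximates $\phi$, and $t^*(\cdot)t$ approximates $\psi$, as well as we wish on given finite sets.

Let $x$ be $a_i$ or $a_i^*$, and let $y=\phi(x)$. Then $(xs-sy)^*(xs-sy)$ approximates $\phi(x^*x)-y^*y$. Since $y^*y\le\phi(x^*x)$, we also have
\[
0\le(yt-tx)^*(yt-tx)\le t^*\phi(x^*x)t-(t^*yt)^*x-x^*(t^*yt)+x^*x,
\]
and the right-hand side approximates the element in \eqref{k2}. By \eqref{k2} and \eqref{k3}, we can choose $s,t$ so that Lemma \ref{conjugate} applies to all the pairs $(a_i,b_i)$ with $\kappa=\sqrt{3\e}$. We obtain a unitary $z\in B\otimes\Ot$ with
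\[
\|a_i\otimes1-z(b_i\otimes1)z^*\|\le\sqrt{60\e}<8\sqrt\e\qquad\text{for all }i.
\]

By Fact \ref{inner}(2), there are isomorphisms $\sigma_n:\Ot\otimes\Ot\to\Ot$ with $\sigma_n(y\otimes1)\to y$ for all $y\in\Ot$. Writing $B=B_0\otimes\Ot$, we get isomorphisms $\theta_n=\id\otimes\sigma_n:B\otimes\Ot\to B$ with $\theta_n(x\otimes1)\to x$ for all $x\in B$. For large $n$, the subalgebra $\theta_n(z(\Ot\otimes1)z^*)$ shows that $d^B(a)<8\sqrt\e$. Let $\e$ decrease to $\delta^B(a)$.

Now let $B=\B(H)$. The map $x\mapsto x\otimes1$ induces an embedding of $\B(H)$ into the Calkin algebra of $H\otimes\ell^2$, and hence into the simple $\Ot$-stable algebra $B'=\Cal\otimes\Ot$. We have $\delta^{B'}(a)\le\delta^B(a)$. Given $\gamma>8\,\delta^B(a)^{1/2}$, the first case provides a copy $D\subseteq B'$ of $\Ot$ and contractions $b_i\in D$ with $\|a_i-b_i\|<\gamma$. Let $\pi$ be a faithful representation of $C^*(a,D)$ on $H$ with infinite multiplicity. By Voiculescu's theorem \cite{Voi}, two faithful representations of $C^*(a)$ on $H$ whose images contain no nonzero compact operator are approximately unitarily equivalent. So for a suitable unitary $U$ we have $\|a_i-U\pi(b_i)U^*\|<\gamma$ for all $i$. Thus $d^B(a)<\gamma$.
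\end{proof}

\section{Optimality}

If every separable algebra embedded into $\Ot^\omega$, then the norms of finitely many scalar polynomials could always be matched in $\Ot$ with arbitrarily small error. A lower bound for this error therefore requires the negative solution of KEP.

\begin{fact}[\cite{OAI}]\label{counter}
There is a separable unital C$^*$-algebra that has no unital embedding into $\Ot^\omega$.
\end{fact}

Kirchberg and Wassermann \cite{KW} showed that nuclear operator systems can generate nonexact C$^*$-algebras. We need a finite example in which embeddability already fails in degree two.

\begin{lemma}\label{example}
There are a separable C$^*$-algebra $B$, a tuple $c$ of self-adjoint contractions in $B$, and $\kappa\in(0,1]$ such that:
\begin{enumerate}
\item for some u.c.p.\ maps $\alpha:B\to M_k$ and $\beta:M_k\to B$, we have $\beta\alpha(c_i)=c_i$ for all $i$;
\item for every tuple $b$ in $\Ot$ there is a scalar $*$-polynomial $r$ of degree at most two with $|r|\le1$ and $\bigl|\,\|r(b)\|-\|r(c)\|\,\bigr|\ge\kappa$.
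\end{enumerate}
\end{lemma}

\begin{proof}
Represent the algebra of Fact \ref{counter} faithfully. By repeatedly adjoining countably many spectral projections, enlarge it to a separable algebra $C$ that is the closed linear span of projections $p_1=1,p_2,\ldots$. Say that two tuples \emph{match} if they give the same norm to every scalar $*$-polynomial of degree at most two without constant term.

We claim that, for some $m$, no tuple of projections in $\Ot^\omega$ matches $(p_1,\ldots,p_m)$. Otherwise a diagonal argument gives a sequence of projections $p_j'\in\Ot^\omega$ all of whose initial segments match those of $(p_j)$. Then $p_j\mapsto p_j'$ extends to a $*$-preserving linear isometry on $C$. It is multiplicative, since
\[
\Bigl\|p_i'p_j'-\sum_l\gamma_lp_l'\Bigr\|=\Bigl\|p_ip_j-\sum_l\gamma_lp_l\Bigr\|
\]
for all finite linear combinations, and the right-hand side can be made arbitrarily small. So $C$ embeds into $p_1'\Ot^\omega p_1'\cong\Ot^\omega$, a contradiction.

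Fix such an $m$ and let $\lambda=1/(m+1)$. Let $f_0,\ldots,f_m$ be the minimal projections of $\mathbb C^{m+1}$, and let $s=(1,-1)\in\mathbb C^2$. Put $F=\mathbb C^{m+1}\otimes\mathbb C^2$ and $B=C\oplus F$. Let $c=(y,z)$, where
\[
y_i=\lambda p_i\oplus(f_i\otimes1),\qquad z_i=0\oplus(f_i\otimes s)\qquad(1\le i\le m).
\]
Define a u.c.p.\ map $\beta_0:\mathbb C^{m+1}\to C$ by $\beta_0(f_i)=\lambda p_i$ for $i\ge1$ and $\beta_0(f_0)=1-\lambda\sum_{i=1}^mp_i$. Let $\alpha:B\to F$ be the projection and let
\[
\beta(f)=\beta_0((\id\otimes\tr)(f))\oplus f,
\]
where $\tr$ is the average on $\mathbb C^2$. Then $\beta\alpha$ fixes $c$. As $F$ is the diagonal of a matrix algebra, this proves (1).

Suppose that (2) fails for every $\kappa$. Then some tuple $(y',z')$ in $\Ot^\omega$ gives the same norm as $(y,z)$ to every scalar $*$-polynomial of degree at most two. In particular its entries are self-adjoint and satisfy the relations
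\[
y_i^2-\lambda y_i=(1-\lambda)z_i^2,\qquad y_iz_j=z_jy_i=\delta_{ij}z_j,\qquad z_iz_j=0\quad(i\ne j).
\]
Multiplying the first relation by $z_i$ gives $z_i^3=z_i$. It follows from the relations that the elements $p_i'=(y_i'-z_i'^{\,2})/\lambda$ are projections, and that $p_i'p_j'=y_i'y_j'/\lambda^2$ for $i\ne j$. Thus every polynomial of degree at most two in $p'$ can be rewritten as one of degree at most two in $(y',z')$. The same rewriting is valid in $B$, where $(y_i-z_i^2)/\lambda=p_i\oplus0$. So $p'$ matches $(p_1,\ldots,p_m)$, contrary to the choice of $m$.
\end{proof}

\begin{prop}\label{optimal}
Let $B,c,\kappa$ be as in Lemma \ref{example}, and let $0<\tau\le1$.
\begin{enumerate}
\item We have $\Dn^B(c)=0$, but $C^*(c)$ does not embed into $\Ot^\omega$.
\item We have $\delta^B(\tau c)\le\tau^2$. For each tuple $b$ in $\Ot$ there is a scalar $*$-polynomial $q$ of degree at most two with
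\[
|q|\le1,\qquad\bigl|\,\|q(b)\|-\|q(\tau c)\|\,\bigr|\ge\kappa\tau^2.
\]
\item For every C$^*$-algebra $B'\supseteq B$, we have $d^{B'}(\tau c)\ge\kappa\tau$.
\end{enumerate}
Consequently $\hat a$ cannot be replaced by $a$ for general tuples in Theorem \ref{local}. The factor $3\e$ in Theorem \ref{linear} cannot be replaced by $o(\e)$, and the upper bound in Theorem \ref{perturb} cannot be replaced by $o(\delta^B(a)^{1/2})$.
\end{prop}

\begin{proof}
Part (1) is immediate from Lemma \ref{example} and Fact \ref{basic}(2). For (2), the map $\beta\alpha$ fixes $\tau c_i$, and both $\tau^2c_i^2$ and its image lie between $0$ and $\tau^2$. Hence $\delta^B(\tau c)\le\tau^2$. Given $b$, choose $r$ as in Lemma \ref{example}(2) for the tuple $b/\tau$, and let $q(x)=\tau^2r(x/\tau)$. Then $|q|\le|r|\le1$, and the required inequality follows.

For (3), suppose that $b$ lies in a copy of $\Ot$ and $\max_i\|b_i-\tau c_i\|=\gamma\tau$ with $\gamma<\kappa$. A word of length one takes values within $\gamma$ of each other at $b/\tau$ and $c$, and a word of length two takes values within $3\gamma$. Thus $\|r(b/\tau)-r(c)\|\le\gamma|r|$ whenever $r$ has degree at most two. This contradicts Lemma \ref{example}(2).

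For the last assertion, note that $B'$ can be taken to be $\Cal\otimes\Ot$, or $\B(H)$ with $B$ represented with infinite multiplicity, and that $\delta^{B'}(\tau c)\le\tau^2$ in either case.
\end{proof}

We close with two questions that our arguments do not settle. Theorem \ref{growth} allows a fixed error in the witnesses when it is measured by exactness constants. We do not know whether the same is true when it is measured by $\Dn$.

\begin{question}
Is there $\e_0>0$ such that a separable C$^*$-algebra embeds into $\Ot^\omega$ as soon as each of its tuples of contractions is a limit of tuples $b$ with $\Dn^{\B(\ell^2)}(b)\le\e_0$?
\end{question}

\begin{question}
Does Theorem \ref{perturb} hold, perhaps with another constant, in $\Ot$-stable algebras that are not simple?
\end{question}

\end{document}
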